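# Invariant Integrability Criterion for Equations of Hydrodynamical Type with an Arbitrary Velocity Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invariant criterion of hydrodynamical integrability is obtained with no restriction on the Jordan structure of the velocity matrix. It consists in the vanishing of three tensors, which are computed by differentiation and linear algebra. For systems that pass the test, the generic analytic Cauchy problem is reduced to linear equations and a hodograph formula.

## 1. Introduction.

A one-dimensional system of *hydrodynamical type* has the form
$$u_t=A(u)u_x,\qquad u=(u^1,\dots,u^n),\quad n\ge2,\tag{1.1}$$
where the velocity matrix $A$ is an operator field. A function $f(u)$ is a *conserved density* if
$$\omega_f:=d(df\circ A)=0.\tag{1.2}$$
The Nijenhuis and Haantjes tensors of $A$ are
$$\begin{aligned}N(X,Y)&=[AX,AY]-A[AX,Y]-A[X,AY]+A^2[X,Y],\\ H(X,Y)&=N(AX,AY)-AN(AX,Y)-AN(X,AY)+A^2N(X,Y).\end{aligned}$$

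For distinct eigenvalues, Pavlov, Sharipov and Svinolupov [1] proved that (1.1) has conservation laws, or symmetries, depending on $n$ functions of one variable if and only if $H=0$ and $P=0$. Their tensor $P$ has degree eight in $A$ and expresses Tsarev's semi-Hamiltonian condition [2]. Sévennec [3] showed that, for diagonal systems, this condition is equivalent to the existence of a conservative form.

Later work extended the theory to *gl-regular* matrices, which have one Jordan block for each eigenvalue. The semi-Hamiltonian condition was written as a curvature condition on an F-manifold in [4], and the hodograph method was extended in [5, 6]. Bolsinov, Konyaev and Matveev [7] found the normal form of gl-regular operators with $H=0$ near points of constant Jordan type. Arsie and Lorenzoni proved the theorems of Tsarev and Sévennec for analytic cyclic F-manifolds [8], and showed that $n$ independent commuting flows force $H=0$ [9]. Together these papers settle the analytic gl-regular case at points of constant Jordan type.

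Gl-regularity already fails when two passive scalars are carried with the same velocity. Without it, the results known to us concern special classes. These include hyperbolic conservative systems [3] and the classes of operators for which (1.2) was treated by the Cartan–Kähler method in [10–12]. The conditions under which (1.1) can be reduced to linear equations and solved by the hodograph method are asked for in [13, §9.4].

Here we remove the restriction on the matrix. All objects are real analytic and all statements are local. Let $q_1,\dots,q_r$ be the nonconstant invariant factors of $A$ at a point, ordered so that $q_{i+1}$ divides $q_i$. Put $d_i=\deg q_i$, so that $\sum d_i=n$. The number $m=d_1$ is the degree of the minimal polynomial, and gl-regularity means $r=1$.

We work in a domain $U$ where the $d_i$ are constant. For every $A$ such domains fill an open dense set. Indeed, $d_1+\dots+d_j$ is the largest dimension of an invariant subspace generated by $j$ vectors, so it is lower semicontinuous. Eigenvalues may be complex, and the Jordan type may change within $U$.

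We call (1.1) *hydrodynamically integrable* if at each point $p$ it has as many conserved densities as the linear system with the constant matrix $A(p)$. Definition 1 below makes this precise. For $r=1$ it is the requirement of $n$ functions of one variable used in [1].

**Theorem 1.** *Regard the components of the forms*
$$\omega_f=d(df\circ A),\qquad \tau_f=d(df\circ N)$$
*as linear functions of the first and second derivatives of $f$ at a point. The system (1.1) is hydrodynamically integrable in $U$ if and only if, at every point, these linear functions have rank*
$$\rho=\frac{n(n+1)}2-\sum_{i=1}^r i\,d_i.\tag{1.3}$$
*In this case the differentials of conserved densities are parameterized by $n$ arbitrary functions, of which $d_i$ depend on $i$ variables.*

The rank condition splits into three tensorial tests:

1. $T=0$: there is a torsion-free connection $\nabla$ with $d^\nabla A=0$;
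2. $\Theta=0$: there are 1-forms $\alpha_k$ with $N=\sum\alpha_k\wedge A^k$;
3. $W:=d^\nabla N=0$.

None of them requires finding eigenvalues or solving a differential equation.

Sections 2 and 3 contain the preparatory material, and Theorem 1 is proved in section 4. In section 5 we show that every system passing the test is solved by a hodograph method. The examples of section 6 show that $\Theta$ cannot be replaced by $H$, and that $W$ cannot be replaced by $P$.

## 2. Hydrodynamical integrability for an arbitrary matrix.

Let $V=T_pU$, and let $\mathcal R=\mathbb R[z]$ act on $V$ with $z$ acting as $A$. Then
$$V=\mathcal Re_1\oplus\dots\oplus\mathcal Re_r,\qquad \mathcal Re_i\cong\mathcal R/(q_i).\tag{2.1}$$
Any vector $e$ for which $e,Ae,\dots,A^{m-1}e$ are independent can be taken as $e_1$. For $k\ge1$ the symmetric powers of this module are
$$S^k_{\mathcal R}V=\bigoplus_{i_1\le\dots\le i_k}\mathcal R\,e_{i_1}\cdots e_{i_k},\qquad \mathcal R\,e_{i_1}\cdots e_{i_k}\cong\mathcal R/(q_{i_k}).\tag{2.2}$$
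In particular, multiplication by $e_1$ is injective on $S^k_{\mathcal R}V$.

The real dual $g_k$ of $S^k_{\mathcal R}V$ consists of the symmetric $k$-linear forms $F$ with $F(AX,Y,\dots)=F(X,AY,\dots)$. For $k=1$ it is all of $V^*$. By (2.2),
$$\dim g_k=\sum_{i=1}^r d_i\binom{k+i-2}{k-1}.\tag{2.3}$$
This is the number of Taylor coefficients of degree $k-1$ in a collection of functions of which $d_i$ depend on $i$ variables. The space $g_2$ is the kernel of
$$\sigma:S^2V^*\to\Lambda^2V^*,\qquad(\sigma S)(X,Y)=S(X,AY)-S(AX,Y).$$
Hence $\sigma$ has constant rank $\rho$, and its kernel and image are analytic vector bundles.

Consider germs at $p$ of conserved densities whose derivatives of orders $1,\dots,k-1$ vanish at $p$. Their $k$-th derivatives form a space $G_k(p)$. The lowest-order part of (1.2) shows that $G_k(p)\subset g_k(p)$. For constant $A$ equality holds.

**Definition 1.** The system (1.1) is hydrodynamically integrable in $U$ if $G_k(p)=g_k(p)$ for all $k\ge1$ and all $p\in U$.

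The next lemma belongs to the Frölicher–Nijenhuis calculus [14]. We write $\sum_{\rm cyc}$ for the cyclic sum over $X,Y,Z$, and take exterior derivatives and wedge products without factorial factors.

**Lemma 1.** *Every conserved density satisfies $\tau_f=0$. If $f$ is any function with $\omega_f(p)=0$, then the tensor $E(X,Y,Z)=(\partial_Z\omega_f)(X,Y)$ at $p$ satisfies*
$$\sum_{\rm cyc}E(X,Y,Z)=0,\qquad\sum_{\rm cyc}E(X,Y,AZ)=-\tau_f(X,Y,Z).\tag{2.4}$$

PROOF. Put $(i_A\omega)(X,Y)=\omega(AX,Y)+\omega(X,AY)$. Apply the formula $d\varphi(X,Y)=X\varphi(Y)-Y\varphi(X)-\varphi([X,Y])$ to $df\circ A$ and to $df\circ A^2$. This gives
$$df\circ N=i_A\omega_f-d(df\circ A^2).\tag{2.5}$$
Thus $\tau_f=d(i_A\omega_f)$, which proves the first assertion.

The first equality in (2.4) is $d\omega_f=0$. At $p$ we also have
$$\tau_f(X,Y,Z)=\sum_{\rm cyc}\bigl(E(AX,Y,Z)+E(X,AY,Z)\bigr).$$
Summing the first equality over the triples $(AX,Y,Z)$, $(X,AY,Z)$, $(X,Y,AZ)$ now gives the second. $\square$

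We use the Cartan–Kähler theorem for linear first-order systems in the following form ([15, Ch. IV], [16, §9.4]).

**Cartan–Kähler theorem.** *Assign to each unknown $\varphi_s(u)$ a number $\nu_s\in\{1,\dots,n\}$, and call $\partial_j\varphi_s$ parametric if $j\le\nu_s$. Let an analytic linear system express all other first derivatives through the parametric ones and the unknowns. Suppose that at every point*

*(i) each 1-jet satisfying the system extends to a 2-jet satisfying the once differentiated system;*

*(ii) these extensions depend on $\sum_s\nu_s(\nu_s+1)/2$ parameters.*

*Then arbitrary analytic data $\varphi_s(u^1,\dots,u^{\nu_s},0,\dots,0)$ determine a unique analytic solution near the origin.*

Condition (ii) is Cartan's test. It guarantees both that the symbol is involutive and that the coordinate flag is regular.

## 3. Two algebraic lemmas.

The first lemma shows that the relations (2.4) account for all compatibility conditions, whatever the Jordan structure. The spaces (2.2) are graded pieces of the coordinate ring of the eigenscheme of $A$ [17], and the two cyclic sums correspond to the Eagon–Northcott syzygies of its ideal. We give a direct proof.

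**Lemma 2.** *Let $E$ be a trilinear form on $V$ such that $E(\cdot,\cdot,Z)\in\operatorname{im}\sigma$ for all $Z$, and*
$$\sum_{\rm cyc}E(X,Y,Z)=\sum_{\rm cyc}E(X,Y,AZ)=0.$$
*Then $E(X,Y,Z)=F(X,AY,Z)-F(AX,Y,Z)$ for some totally symmetric form $F$.*

PROOF. Let $a_i$ act on forms in $X_1,X_2,X_3$ by replacing $X_i$ with $AX_i$. Put
$$\begin{aligned}\delta_1&=a_3-a_2,& E_1&=E(X_2,X_3,X_1),\\ \delta_2&=a_1-a_3,& E_2&=E(X_3,X_1,X_2),\\ \delta_3&=a_2-a_1,& E_3&=E(X_1,X_2,X_3).\end{aligned}$$
The hypotheses give $E_i\in\operatorname{im}\delta_i$ and $\sum E_i=\sum a_iE_i=0$. Consequently $\delta_iE_j=\delta_jE_i$.

It suffices to find any trilinear form $F$ with
$$\delta_iF=E_i,\qquad i=1,2,3.\tag{3.1}$$
Indeed, $E$ is skew in its first two arguments, so (3.1) says that $(a_j-a_i)F=E(X_i,X_j,X_k)$ for every permutation $(i,j,k)$. This property survives symmetrization of $F$. Note also that any two of the equations (3.1) imply the third.

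The equations (3.1) split over the summands $(\mathcal Re_i\otimes\mathcal Re_j\otimes\mathcal Re_k)^*$, where tensor products are taken over $\mathbb R$. Relabelling the three slots cyclically, we may assume that $q_k$ divides $q_i$ and $q_j$. Since a matrix is similar to its transpose, the summand is isomorphic to
$$\Lambda[\delta_1,\delta_2]\big/\bigl(q_j(a_3-\delta_1),\ q_i(a_3+\delta_2)\bigr),\qquad\Lambda=\mathbb R[a_3]/(q_k).$$
Its elements are uniquely written as polynomials over $\Lambda$ of degree less than $d_j$ in $\delta_1$ and less than $d_i$ in $\delta_2$.

The two defining relations have no constant terms, because $q_i(a_3)=q_j(a_3)=0$ in $\Lambda$. Hence, for $s=1,2$, an element of $\operatorname{im}\delta_s$ has no terms free of $\delta_s$. Let $\kappa_s$ be the operator which deletes the terms free of $\delta_s$ and divides the rest by $\delta_s$. Then $\delta_s\kappa_s$ is the identity on $\operatorname{im}\delta_s$, and $\delta_1,\kappa_1$ commute with $\delta_2,\kappa_2$. Put
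$$F=\kappa_1E_1+(1-\kappa_1\delta_1)\kappa_2E_2.$$
Then $\delta_1F=E_1$ and $\delta_2F=\kappa_1\delta_1E_2+(1-\kappa_1\delta_1)E_2=E_2$. $\square$

For a 1-form $\alpha$ and an operator $B$ write $(\alpha\wedge B)(X,Y)=\alpha(X)BY-\alpha(Y)BX$. Let $\mathcal K$ be the space of vector-valued 2-forms $\sum_{k<m}\alpha_k\wedge A^k$. Define a 3-form with values in $S^2_{\mathcal R}V$ by
$$\Theta(X,Y,Z)=\sum_{\rm cyc}X\cdot N(Y,Z).\tag{3.2}$$

**Lemma 3.** *The dimension of $\mathcal K$ is constant in $U$, and $\Theta=0$ if and only if $N\in\mathcal K$. These conditions imply $H=0$. For $r=1$ they are equivalent to $H=0$.*

PROOF. The natural $\mathcal R$-linear map $\pi:V[z]\to V$ has kernel $(A-z)V[z]$. By the Smith normal form, $V[z]$ has a basis $\varepsilon_1,\dots,\varepsilon_n$ such that the $q_i\varepsilon_i$ form a basis of this kernel. Here $q_i=1$ for $i>r$. We take $e_i=\pi\varepsilon_i$.

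Extend $N$ to an $\mathcal R$-bilinear map $V[z]\times V[z]\to V$, and write
$$N(\varepsilon_a,\varepsilon_b)=\sum_cN^c_{ab}e_c,\qquad N^c_{ab}\in\mathcal R/(q_c).$$
A collection $\alpha_0,\dots,\alpha_{m-1}$ is the same as an $\mathcal R$-linear map $V[z]\to\mathcal R/(q_1)$. So $N\in\mathcal K$ means that
$$N(\varepsilon_a,\varepsilon_b)=\beta_ae_b-\beta_be_a\tag{3.3}$$
for some $\beta_a\in\mathcal R/(q_1)$. The right-hand sides all vanish exactly when $q_2$ divides $\beta_1$ and the other $\beta_a$ are zero. Thus $\dim\mathcal K=nd_1-(d_1-d_2)$, with $d_2=0$ if $r=1$.

Substitution shows that $N\in\mathcal K$ implies $\Theta=0$ and $H=0$. Conversely, let $\Theta=0$ and let $a,b,c$ be distinct. By (2.2), the coefficients of $e_c^2$ and $e_ae_c$ in $\Theta(\varepsilon_a,\varepsilon_b,\varepsilon_c)$ give
$$N^c_{ab}=0,\qquad N^c_{bc}\equiv N^a_{ba}\pmod{q_{\max(a,c)}}.$$
For each $b$, take the smallest $a\ne b$ and let $\beta_b$ be a lift of $N^a_{ba}$. Then (3.3) holds.

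Finally, $H(X,Y)=N((A-z)X,(A-z)Y)$. So $H=0$ means that $N$ vanishes on $\ker\pi\times\ker\pi$. For $r=1$ this gives $N(\varepsilon_a,\varepsilon_b)=0$ for $a,b\ge2$. Then (3.3) holds with $\beta_1=0$ and $\beta_b=N^1_{b1}$. $\square$

## 4. The construction of the integrability tensors.

Let $\nabla$ be a torsion-free connection and $d^\nabla$ its exterior covariant derivative. Then
$$\omega_f=\sigma(\nabla^2f)+df\circ d^\nabla A,\tag{4.1}$$
$$\tau_f(X,Y,Z)=\sum_{\rm cyc}\nabla^2f\bigl(X,N(Y,Z)\bigr)+df\bigl(d^\nabla N(X,Y,Z)\bigr).\tag{4.2}$$

Adding a symmetric tensor $\Gamma$ to $\nabla$ adds $\sigma\Gamma$ to $d^\nabla A$. Therefore
$$T=d^\nabla A\ \bmod\ (\operatorname{im}\sigma)\otimes V\tag{4.3}$$
depends on $A$ alone. This is the first tensor. The second is $\Theta$ from (3.2).

Since $\sigma$ has constant rank, $T\equiv0$ if and only if there is locally an analytic torsion-free connection with $d^\nabla A=0$. We call such a connection *adapted*. For gl-regular $A$, adapted connections were constructed in [8, 9].

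Two adapted connections differ by a tensor $\Gamma\in g_2\otimes V$, and this changes $d^\nabla N$ by $\Gamma(\Theta)$. Hence, when $T=\Theta=0$, the tensor
$$W=d^\nabla N\tag{4.4}$$
is the same for all adapted connections. This is the third tensor.

It can also be written without a connection. For adapted $\nabla$ the tensor $C(X,Y)=(\nabla_XA)Y$ is symmetric, and $N(X,Y)=C(AX,Y)-C(X,AY)$. The Leibniz rule gives
$$d^\nabla(A^k)(X,Y)=\sum_{a+b=k-1}A^a\bigl(C(X,A^bY)-C(A^bX,Y)\bigr).$$
Telescoping each difference, we obtain
$$d^\nabla(A^k)=-N_k,\qquad N_k(X,Y)=\sum_{a+b+c=k-2}A^aN(A^bX,A^cY).\tag{4.5}$$
In particular $N_0=N_1=0$ and $N_2=N$. By Lemma 3 we can write $N=\sum\alpha_k\wedge A^k$ with analytic $\alpha_k$, and then
$$W=\sum_{k=0}^{m-1}\bigl(d\alpha_k\wedge A^k+\alpha_k\wedge N_k\bigr).\tag{4.6}$$

We now prove Theorem 1 in a more detailed form.

**Theorem 2 (criterion of integrability).** *The following conditions are equivalent:*

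*(a) the system (1.1) is hydrodynamically integrable in $U$;*

*(b) at each point $p$ of a dense subset of $U$, $G_k(p)=g_k(p)$ for at least one $k\ge2$;*

*(c) $T=0$, $\Theta=0$ and $W=0$ in $U$;*

*(d) the rank condition of Theorem 1 holds in $U$.*

*Suppose they hold, and take coordinates centred at $p$ with $\partial_i(p)=e_i$ for $i\le r$. Then the functions*
$$df(A^l\partial_i)\big|_{u^{i+1}=\dots=u^n=0},\qquad 1\le i\le r,\quad 0\le l<d_i,\tag{4.7}$$
*can be prescribed arbitrarily, and they determine the conserved density $f$ up to a constant.*

PROOF. *(c) ⇔ (d).* By (4.1), the components of $\omega_f$ have rank at least $\rho$, with equality exactly when $T=0$. Suppose $T=0$ and take $\nabla$ adapted. Then $\omega_f=0$ at a point means that $\nabla^2f\in g_2$, with $df$ arbitrary. By (4.2), $\tau_f$ vanishes on all such jets exactly when $\Theta=0$ and $W=0$.

*(a) ⇒ (b)* is immediate.

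*(b) ⇒ (c).* Let $G_k(p)=g_k(p)$ with $k\ge2$. Suppose that a linear differential operator $L$ of order $l\in\{1,2\}$ annihilates all conserved densities near $p$. Let $s\in S^l_{\mathcal R}V$ be the class of its symbol at $p$. We claim that $s=0$.

Apply $L$ to a density with leading term $F\in g_k$, and differentiate $k-l$ times along $e_1$ at $p$. This gives $F(s\,e_1^{k-l})=0$ for all $F\in g_k$. Multiplication by $e_1$ is injective, so $s=0$.

Let $w$ be a bivector field annihilating $\operatorname{im}\sigma$. By (4.1), $Lf=\omega_f(w)$ is a first-order operator with symbol $d^\nabla A(w)$. Hence $T(p)=0$. The operator $Lf=\tau_f(X,Y,Z)$ annihilates densities by Lemma 1, and its symbol has class $\Theta(X,Y,Z)$. Hence $\Theta(p)=0$. By continuity $T=\Theta=0$ throughout $U$.

Now (4.2) shows that $df(W(X,Y,Z))=0$ for every conserved density. The claim gives $W=0$ on the dense subset, and so everywhere.

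*(c) ⇒ (a).* Take $\nabla$ adapted. In terms of $\varphi=df$, equation (1.2) is the first-order system
$$\nabla\varphi\in g_2,\tag{4.8}$$
which includes $d\varphi=0$. The fields $A^l\partial_i$, with $i\le r$ and $l<d_i$, form a frame near $p$. Use the unknowns $\varphi_{il}=\varphi(A^l\partial_i)$ and assign $\nu_{il}=i$.

By (2.2), the products $\partial_j\cdot A^l\partial_i$ with $j\le i$ form a basis of $S^2_{\mathcal R}V$ at $p$, and hence nearby. Therefore (4.8) expresses the nonparametric derivatives through the parametric ones and $\varphi$.

We check condition (i). At any point, a 1-jet satisfying (4.8) is the jet of $df$ for a function $f$ with $\omega_f=0$ at that point. By (c), $\tau_f$ vanishes there too. The form $\omega_f=\sigma(\nabla^2f)$ is a section of the subbundle $\operatorname{im}\sigma$, so its first derivatives at a zero lie in $\operatorname{im}\sigma$.

By Lemma 1, the tensor $E$ of these derivatives satisfies the hypotheses of Lemma 2. Subtract from $f$ the homogeneous cubic, centred at the point, whose third derivative is the form $F$ of that lemma. Then $\omega_f$ and its first derivatives vanish at the point. This proves (i).

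Two extensions differ by an element of $g_3$, and $\dim g_3=\sum d_i\,i(i+1)/2$ by (2.3). This proves (ii). The Cartan–Kähler theorem now gives the assertion about (4.7).

The $(k-1)$-jets of the data (4.7) are arbitrary, and they are determined by the $(k-1)$-jet of $df$. By (2.3),
$$\sum_{j\le k}\dim G_j(p)\ge\sum_{j\le k}\dim g_j(p).$$
Since $G_j\subset g_j$, condition (a) follows. $\square$

Sévennec's theorem now extends to every algebraic type.

**Theorem 3.** *The system (1.1) is hydrodynamically integrable if and only if $\Theta=0$ and it can locally be brought to the conservative form $u_t=\partial_x\Phi(u)$.*

PROOF. An integrable system has $G_1=V^*$, so $n$ conserved densities can serve as coordinates. Conversely, the flat connection of conservative coordinates is adapted. For it, $W=-d^\nabla d^\nabla(A^2)=0$ by (4.5). $\square$

To compare $W$ with the known conditions, let $R$ be the curvature of an adapted connection and put
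$$\Omega_k(X,Y,Z)=d^\nabla d^\nabla(A^k)(X,Y,Z)=\sum_{\rm cyc}R(X,Y)A^kZ.$$
Then $\Omega_0=\Omega_1=0$ and $\Omega_2=-W$. Let $s_1,s_2,s_3$ be the elementary symmetric polynomials in the operators $a_1,a_2,a_3$ of section 3. Since $a_i^3=s_1a_i^2-s_2a_i+s_3$, we have
$$\Omega_{k+3}=s_1\Omega_{k+2}-s_2\Omega_{k+1}+s_3\Omega_k.$$
Consequently
$$W=0\iff\Omega_k=0\ \text{ for all }k.\tag{4.9}$$
On a cyclic F-manifold the right-hand side is the curvature condition of [4, 8].

For $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with distinct entries, an adapted connection has $\Gamma^k_{jk}=\partial_j\lambda_k/(\lambda_j-\lambda_k)$ for $j\ne k$, and $\Gamma^k_{ij}=0$ for distinct $i,j,k$. Evaluating $\Omega_2-(\lambda_i+\lambda_j)\Omega_1+\lambda_i\lambda_j\Omega_0$ on $\partial_i,\partial_j,\partial_k$ gives
$$W^k_{ijk}=-(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)\left[\partial_i\frac{\partial_j\lambda_k}{\lambda_j-\lambda_k}-\partial_j\frac{\partial_i\lambda_k}{\lambda_i-\lambda_k}\right].$$
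The components with four distinct indices vanish. So in the setting of [1], $W=0$ is Tsarev's condition.

## 5. Symmetries and the hodograph method.

By [1, Theorem 2], the flow $u_\tau=Bu_x$ is a symmetry of (1.1) if and only if $AB=BA$ and, for all vector fields $X$,
$$[AX,BX]-A[X,BX]-B[AX,X]=0.\tag{5.1}$$

We first treat the gl-regular case. At points of constant Jordan type the next theorem follows in substance from [7–9], and the reduction to (5.2) is taken from [9]. The proof below needs no F-manifold structure. This matters at eigenvalue collisions, where such a structure may fail to exist [9].

**Theorem 4.** *For gl-regular $A$ the following conditions are equivalent:*

*(a) the system (1.1) is hydrodynamically integrable;*

*(b) $H=0$ and $W=0$;*

*(c) near each point there are $n$ pointwise linearly independent symmetries;*

*(d) along any curve whose tangent vector is cyclic for $A$, any operator field commuting with $A$ extends locally to a unique symmetry.*

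PROOF. Here $\rho=n(n-1)/2$, so $\sigma$ is onto and $T=0$. Thus (a) ⇔ (b) by Theorem 2 and Lemma 3.

Take $\nabla$ adapted. An operator commuting with $A$ has the form $B=\sum_{k<n}b_kA^k$. Put $D=d^\nabla B$. The left-hand side of (5.1) equals
$$D(AX,X)-d^\nabla A(BX,X)=D(AX,X).$$
Its vanishing gives $D(AX,Y)=D(X,AY)$. For a cyclic vector $e$, the expression $D(A^ie,A^je)$ is then both symmetric and skew in $i,j$, so $D=0$. By (4.5), the symmetries are therefore the solutions of
$$d^\nabla B=\sum_kdb_k\wedge A^k-\sum_kb_kN_k=0.\tag{5.2}$$

The implication (d) ⇒ (c) is clear. If (c) holds, write $A^2=\sum c_iB_i$ with symmetries $B_i$ and functions $c_i$. Then $N=-\sum dc_i\wedge B_i$. Hence $N\in\mathcal K$ and $d^\nabla N=0$, which gives (b).

Assume (b). Choose coordinates in which the curve is the first axis, and put $e=\partial_1$. Define a 1-form $\theta$ with values in the algebra $\mathbb R[A]$ by $\theta(X)e=X$. Thus $\theta(e)=I$, and $\mathcal K$ consists of the forms $(\beta\wedge\theta)e$ with $\beta$ an $\mathbb R[A]$-valued 1-form. From $N=\sum\alpha_l\wedge A^l$ we get
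$$N_k=\sum_l\sum_{j=0}^{k-2}(k-1-j)\,(\alpha_l\circ A^j)\wedge A^{k-2-j+l}\in\mathcal K.$$

Put $B'(X)=\sum db_k(X)A^k$. Equation (5.2) becomes $(B'-\beta)\wedge\theta=0$, where $\beta$ is linear in the $b_k$. Equivalently,
$$B'-\beta=(B'-\beta)(e)\,\theta.$$
This expresses all first derivatives of the $b_k$ through $\partial_1b_k$ and $b_k$. We apply the Cartan–Kähler theorem with all $\nu_s=1$.

Suppose that $D$ vanishes at a point. Since $D$ is a section of $\mathcal K$, at that point $\nabla_ZD=(\eta(Z,\cdot)\wedge\theta)e$ for some $\mathbb R[A]$-valued bilinear form $\eta$. By (4.9), $d^\nabla D=\sum b_k\Omega_k=0$. This says that $\eta^-\wedge\theta=0$, where $\eta^-(Z,X)=\eta(Z,X)-\eta(X,Z)$.

Inserting $e$ gives $\eta^-=\xi\wedge\theta$ with $\xi=\eta^-(\cdot,e)$. So we may replace $\eta$ by the symmetric form $\eta-\xi\otimes\theta$. Subtracting its coefficients from the Hessians of the $b_k$ makes $\nabla D$ vanish at the point. This proves (i).

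Two extensions differ by a symmetric $\eta$ with $\eta(Z,\cdot)\wedge\theta=0$, that is, by $c\,\theta\otimes\theta$ with $c\in\mathbb R[A]$. There are $n$ parameters, which proves (ii) and hence (d). $\square$

For $r>1$ there is no cyclic vector. In that case we use the conserved densities to cut out a submanifold on which one exists. We assume $m\ge2$, since for $A=\lambda I$ the condition $T=0$ forces $\lambda$ to be constant.

**Theorem 5.** *Let (1.1) be hydrodynamically integrable, with $A$ of any algebraic type. Let $\gamma(x)$ be a curve such that $\gamma',A\gamma',\dots,A^{m-1}\gamma'$ are independent at $p=\gamma(0)$. Then, near $p$:*

1. *There are $n-m$ conserved densities whose common zero set is an $m$-dimensional $A$-invariant submanifold $\Sigma$ containing $\gamma$.*
2. *The restricted system on $\Sigma$ is gl-regular and integrable. It has a unique symmetry $B$ with $B(\gamma(x))=xI$.*
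3. *The analytic solution of (1.1) with $u(x,0)=\gamma(x)$ is determined by*
$$u\in\Sigma,\qquad B(u)=xI+tA(u)|_{T\Sigma}.\tag{5.3}$$

PROOF. *1.* The spaces $\Pi(x)=\mathbb R[A]\gamma'(x)$ are $A$-invariant and have dimension $m$. Take $\gamma$ as the first coordinate axis, with $e_1=\gamma'(0)$. By (4.7), the differential of a conserved density can be prescribed arbitrarily along $\gamma$.

Choose densities $f_1,\dots,f_{n-m}$ vanishing at $p$ whose differentials along $\gamma$ form a basis of the annihilator of $\Pi$. Their common zero set $\Sigma$ contains $\gamma$, and $T\Sigma=\Pi$ along $\gamma$. Let $dh_a=df_a\circ A$, and let $\psi_a$ be the pullback of $dh_a$ to $\Sigma$. The forms $\psi_a$ are closed and vanish at the points of $\gamma$. Invariance of $\Sigma$ means that they vanish identically.

Include the $f_a$ in a coordinate system. For $X\in T\Sigma$ we have
$$AX=\bar AX+\sum_b\psi_b(X)\frac{\partial}{\partial f_b},\qquad \bar AX\in T\Sigma.$$
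By induction on $k$, the pullback of $df_a\circ A^k$ is a linear combination of components of the $\psi_b$ with analytic coefficients. The pullback of $df_a\circ A^2$ is
$$\psi_a\circ\bar A+\sum_b\frac{\partial h_a}{\partial f_b}\,\psi_b.$$
By (2.5) and Lemma 3,
$$d(df_a\circ A^2)=-\sum_k\alpha_k\wedge(df_a\circ A^k).$$
Pulling this back to $\Sigma$ and using $d\psi_b=0$, we obtain
$$d(\psi_a\circ\bar A)=\ell_a(\psi_1,\dots,\psi_{n-m}),\tag{5.4}$$
where the $\ell_a$ are linear, homogeneous and contain no derivatives of the $\psi_b$.

Suppose the $\psi_a$ are not all zero, and let $k-1\ge1$ be their least order of vanishing at $p$. Let $F_a$ be the $k$-th derivative of $h_a|_\Sigma$ at $p$. The terms of order $k-2$ in (5.4) show that $\bar A(p)$ can be moved between the arguments of $F_a$. Vanishing along $\gamma$ gives $F_a(e_1,\dots,e_1,\cdot)=0$. Since $e_1$ is cyclic for $\bar A(p)=A|_{\Pi(0)}$, all $F_a$ vanish. This is a contradiction, so $\Sigma$ is invariant.

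*2.* The restriction of $A$ to $\Sigma$ has a cyclic vector. Its Nijenhuis tensor is the restriction of $N=\sum\alpha_k\wedge A^k$, so its Haantjes tensor vanishes. By (4.6), its tensor $W$ is the restriction of that of $A$, and so vanishes too. Theorem 4 now gives $B=\sum_{k<m}b_kA^k$.

*3.* Equation (5.3) reads $(b_0,\dots,b_{m-1})=(x,t,0,\dots,0)$. At points where $b_k=0$ for all $k\ge2$, equation (5.2) reduces to
$$B'(X)Y=B'(Y)X.\tag{5.5}$$
At $p$ we have $B'(\gamma')=I$, so $B'(X)\gamma'=X$. Hence $B'$ is injective and the $b_k$ are coordinates on $\Sigma$.

Thus (5.3) defines $u(x,t)$, and $u(x,0)=\gamma(x)$. Differentiating the equations for the $b_k$ gives $B'(u_x)=I$ and $B'(u_t)=A$. Then (5.5) yields $u_t=Au_x$. $\square$

Both $\Sigma$ and $B$ are found from linear differential equations. The only nonlinear operations are applications of the implicit function theorem.

## 6. Examples and component formulae.

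Below, $J$ is the constant operator with $J\partial_u=\partial_v$ and $J\partial_v=\partial_w$ which annihilates the other coordinate vectors.

**Example 1 (an integrable system with two Jordan blocks for one eigenvalue).** Consider
$$u_t=vu_x,\qquad v_t=vv_x+u_x,\qquad w_t=vw_x+v_x,\qquad y_t=vy_x.$$
The matrix $A=J+vI$ has the form studied in [18]. Here $(d_1,d_2)=(3,1)$ and $\rho=5$. The form $\omega_f$ has five nonzero components. We find $N=du\wedge I-dv\wedge J$, so $\tau_f=dv\wedge\omega_f$. Thus the system is integrable. Its densities are
$$f=e^wa(u,y)+b(u,v),\qquad b_u+b_{vv}=0.$$

**Example 2 ($H$ cannot replace $\Theta$).** The system
$$u_t=0,\qquad v_t=u_x,\qquad w_t=v_x,\qquad y_t=vv_x$$
is conservative and has $(d_1,d_2)=(3,1)$. Here $N=du\wedge dv\otimes\partial_y$. Hence $T=0$, $H=0$, and $d^\nabla N=0$ for the flat adapted connection.

However, $N(\partial_u,\partial_v)=\partial_y$ does not lie in the invariant subspace spanned by $\partial_u$, $\partial_v$ and $\partial_w+v\partial_y$. So $N\notin\mathcal K$, and the system is not hydrodynamically integrable.

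**Example 3 ($P$ cannot replace $W$).** The system
$$u_t=0,\qquad v_t=u_x,\qquad w_t=v_x+w^2u_x$$
has the gl-regular matrix $A=J+w^2J^2$. Here $A^2=du\otimes\partial_w$ and $N=2w\,dv\wedge A^2$. Hence $H=0$, while (4.6) gives
$$W=2\,dw\wedge dv\wedge du\otimes\partial_w\ne0.$$

Each term of the tensor $P$ of [1, (4.20)] is a contraction of eight factors $A$ carrying two derivatives in all. After substitution it contains at least eight factors $J$. They form three chains, starting at the two derivative indices and at the free upper index. One chain must contain $J^3=0$, so $P=0$. Thus the test of [1], applied outside its range, accepts a system which is not hydrodynamically integrable.

**Example 4 (for $r>1$, symmetries do not measure integrability).** Near the origin take
$$u_t=v_t=0,\qquad w_t=\mu w_x,\qquad \mu^{-1}=1+uw+vw^2+u^2w^3+uvw^4+v^2w^5.$$
Here $\rho=2$, $\omega_f=d(\mu f_w)\wedge dw$ and $\tau_f=d\mu\wedge\omega_f$. The system is integrable, and Theorem 5 applies.

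A symmetry has the block form $\operatorname{diag}(B_1,\nu)$. Compatibility gives $\partial_wB_1=0$ and $d'(\nu/\mu)=d'(\mu^{-1})\circ B_1$, where $d'$ is the differential in $u,v$. Expanding in $w$ shows that $u,v,u^2,uv,v^2$ are conserved densities for $B_1$. This forces $B_1=cI$ with constant $c$. The only symmetries are therefore $cI+h(w)A$. For this reason Definition 1 is stated in terms of conservation laws.

We conclude with the test in components. Repeated indices are summed, and cyclic sums are over $i,j,k$. The Nijenhuis tensor is
$$N^s_{ij}=A^l_i\partial_lA^s_j-A^l_j\partial_lA^s_i-A^s_l(\partial_iA^l_j-\partial_jA^l_i).$$
The condition $T=0$ means that the linear algebraic equations
$$\Gamma^s_{il}A^l_j-\Gamma^s_{jl}A^l_i=\partial_jA^s_i-\partial_iA^s_j,\qquad\Gamma^s_{ij}=\Gamma^s_{ji},\tag{6.1}$$
have a solution. The condition $\Theta=0$ means that
$$\sum_{\rm cyc}S_{il}N^l_{jk}=0$$
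for every symmetric $S$ with $S_{il}A^l_j=S_{jl}A^l_i$. The last condition, for any solution $\Gamma$ of (6.1), is
$$W^s_{ijk}=\sum_{\rm cyc}\bigl(\partial_iN^s_{jk}+\Gamma^s_{il}N^l_{jk}\bigr)=0.$$
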